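# A Hilbert-space proof of the Conlon–Fahim estimates for averaged Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Conlon and Fahim concerns a lattice elliptic equation whose coefficients are a function of a massless field in dimension $d\ge3$. It gives an algebraic rate of homogenization, and pointwise rates for the averaged Green's function and its first two differences. We prove it by $L^2$ estimates alone. The proof needs no singular integrals, interpolation theorems or De Giorgi–Nash–Moser theory, and it covers non-diagonal coefficients of arbitrary contrast.

## 1. Introduction

### The theorem

Let $d\ge3$. Write $\nabla_i u(x)=u(x+e_i)-u(x)$ on $\mathbb Z^d$, and let $\nabla^*$ be the adjoint of $\nabla$. Let $V\in C^2(\mathbb R^d)$, and let $\tilde a$ be a $C^1$ map with bounded derivative from $\mathbb R$ to the symmetric $d\times d$ matrices. As in [CF, §3], assume
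$$\lambda I\le V''\le\Lambda I,\qquad \lambda I\le\tilde a\le\Lambda I,\qquad \lambda>0 .$$
On the discrete torus of side $N$, let $\mathbb P_{N,m}$ be the probability measure with density proportional to
$$\exp\Big(-\sum_x\big[V(\nabla\phi(x))+\tfrac12m^2\phi(x)^2\big]\Big).$$
The massless field $\mathbb P$ is its limit, in finite-dimensional distributions, as $N\to\infty$ and then $m\to0$. Any subsequential limit will do. It is invariant under the shifts $\tau_x\phi=\phi(x+\cdot)$.

Set
$$a(x)=\tilde a(\phi(x)),\qquad L=\nabla^*a\nabla,\qquad G_\eta(x)=\mathbb E\big[(\eta+L)^{-1}(x,0)\big].$$
The homogenized matrix $\bar a$ is given by the usual formula
$$v\cdot\bar av=\inf_{\psi\in L^2(\mathbb P)}\mathbb E\big[(v+\nabla^0\psi)\cdot a(0)(v+\nabla^0\psi)\big],\qquad \nabla^0_j\psi=\psi\circ\tau_{e_j}-\psi .$$
Let $\bar G_\eta$ be the Green's function of $\eta-\operatorname{div}\bar a\operatorname{grad}$ on $\mathbb R^d$. Put $M=1+\|\tilde a'\|_\infty/(\Lambda\sqrt\lambda)$.

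**Theorem** ([CF, Theorem 1.2]). *There are $\alpha,\gamma,C>0$, depending only on $d$ and $\Lambda/\lambda$, with the following properties.*

**(a)** *Let $f\in C_c^\infty(\mathbb R^d)$ and $\eta>0$. Put $u_\varepsilon=(\varepsilon^2\eta+L)^{-1}[\varepsilon^2f(\varepsilon\,\cdot)]$ and $\bar u=\bar G_\eta*f$. Then, with $C'$ independent of $\varepsilon\in(0,1]$,*
$$\sup_{x\in\varepsilon\mathbb Z^d}\mathbb E|u_\varepsilon(x/\varepsilon)-\bar u(x)|^2\le C'\varepsilon^\alpha .$$

**(b)** *For $n=0,1,2$, $0<\eta\le\Lambda$ and $x\in\mathbb Z^d\setminus\{0\}$,*
$$|\nabla^nG_\eta(x)-\nabla^n\bar G_\eta(x)|\le\frac{CM^2}{\Lambda(1+|x|)^{d-2+n+\alpha}}\,e^{-\gamma\sqrt{\eta/\Lambda}\,|x|}.$$

The quantity $M$ measures $\tilde a'$ in scale-invariant form, as in [CS, Theorem 1.3]. In units where $\Lambda=1$, the constant $CM^2$ depends only on $\|\tilde a'\|_\infty$, $\Lambda/\lambda$ and $d$, which is the dependence stated in [CF].

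We set $\bar G_\eta(0)=0$ so that all lattice differences make sense. The differences of $\bar G_\eta$ may equally be replaced by partial derivatives. This follows from Taylor's formula and the classical bounds
$$|\partial^j\bar G_\eta(x)|\le C\Lambda^{-1}|x|^{2-d-j}e^{-c\sqrt{\eta/\Lambda}\,|x|},\qquad 0\le j\le3. \tag{1}$$

### Previous work

Algebraic rates of homogenization go back to Yurinskii [Y]. Naddaf and Spencer [NS2] obtained rates by combining a variance inequality with Meyers' theorem.

The proof in [CF] is a reduction to Conlon and Spencer [CS], who build on Conlon and Naddaf [CN]. The whole argument has four stages:

1. Expand the Fourier symbol of the averaged equation in a perturbation series. Bound each term using the Brascamp–Lieb inequality and vector-valued Calderón–Zygmund theory.
2. Obtain weak-$L^p$ bounds on derivatives of the symbol, of order almost $d$, by interpolation.
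3. Estimate the resulting oscillatory integrals.
4. For $n=2$, use the Hölder estimate of Delmotte and Deuschel [DD], which rests on De Giorgi–Nash–Moser theory.

Conlon and Dabkowski [CD] recently pointed out that stage 4 requires $e^{-tL}$ to preserve positivity. This holds for diagonal $a$ but not in general. They removed that restriction for i.i.d. coefficients and for coefficients $\tilde a(\nabla\phi(x))$, in $d\ge2$. Their proof keeps the series and the interpolation theory, and adds an idea of Bourgain [B].

Finer asymptotics are known at small contrast [B, KL, DLP]. In the continuum, large-scale regularity theory gives quenched two-scale expansions of the mixed second derivative of the Green's function [GNO, BGO].

### What is new

We give a direct proof that uses none of the four stages. It makes no positivity assumption. I know of no earlier proof of the case $n=2$ for $\tilde a(\phi(x))$ that avoids this assumption at arbitrary contrast.

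The main step is to write $(\eta+L)^{-1}$ as an integral over scales of squares $R^2$, where $R$ is a product of $2d$ resolvents with distinct masses. We then split $\mathbb E[R^2]$ into $(\mathbb ER)^2$ and a covariance.

- By partial fractions, $R$ is a *sum* of resolvents. So $\mathbb ER$ is controlled by one estimate for plane waves, with no derivatives in the frequency.
- Since $R$ is also a long *product*, every term in its derivative with respect to $\phi$ contains $d$ consecutive resolvents. This gives the Hilbert–Schmidt bound that controls the covariance.

Several ingredients are borrowed. Splitting a kernel into two halves and using stationarity comes from [DD]. Fourier-space $L^2$ bounds that need only stationarity appear in [CN, CGO]. Differentiating along the gradient of the lattice Green's function comes from [CF]. Lemma 1(i) is an elementary relative of the weighted Meyers estimates in [GNO], and Lemma 1(ii) is the Combes–Thomas estimate [CT]. Lemma 2 uses the weight method of [HS], and Lemma 3 uses Tartar's oscillating test function. We prove all these lemmas below.

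### Conventions and standard facts

Replacing $\phi,\ a,\ \eta$ by $\sqrt\Lambda\,\phi,\ a/\Lambda,\ \eta/\Lambda$, we assume $\Lambda=1$. Then $|\tilde a'|\le M$.

The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d$ and $\lambda$. We write $\langle x\rangle=1+|x|$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm or the operator norm, and $\|\cdot\|_2$ the norm of $L^2(\mathbb P)$. Functions on $\mathbb Z^d$ also act as multiplication operators. We write $\partial_xF=\partial F/\partial\phi(x)$.

Besides (1), we use three standard facts.

**Hardy's inequality.** For $u\in\ell^2(\mathbb Z^d)$, we have $\|u/\langle x\rangle\|\lesssim\|\nabla u\|$. This follows from the classical inequality on $\mathbb R^d$ by piecewise linear extension.

**The lattice Green's function** [LL, Theorem 4.3.1]. The gradient $h$ of the Green's function of $\nabla^*\nabla$ satisfies $\nabla^*h=\delta_0$ and $|h(x)|\lesssim\langle x\rangle^{1-d}$.

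**The Helffer–Sjöstrand formula** [HS, NS1]. Let $H$ be a smooth function of finitely many real variables, with Hessian $H''$ bounded above and below by positive constants. Take expectations under the probability measure proportional to $e^{-H}$. Let $F,F'\in C^1_b$. There is a vector field $u=(u(x))_x$, square integrable together with its derivatives, such that
$$\operatorname{Cov}(F,F')=\mathbb E(u,\partial F'),\qquad \mathcal Au(x)+(H''u)(x)=\partial_xF\quad\text{weakly}.$$
Here $\mathcal A\ge0$ is the operator with quadratic form $\mathbb E\sum_y|\partial_y\,\cdot\,|^2$.

## 2. Weighted energy estimates

Let $w$ be a weight bounded above and below by positive constants. For $u\in\ell^2$, the product rule reads
$$w^{-1}\nabla(w^2u)=w\nabla u+\rho,\qquad \rho_i(x)=2\sinh\big(\nabla_i\log w(x)\big)\,(wu)(x+e_i). \tag{2}$$
For real $u$ it gives
$$(w^2u,(\mu+L)u)\ \ge\ \mu\|wu\|^2+\lambda\|w\nabla u\|^2-\|\rho\|\,\|w\nabla u\|. \tag{3}$$

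Our main weight is
$$w=w_\ell=\min(\langle x\rangle,\ell)^\beta,\qquad \ell\ge1.$$
It satisfies $|\nabla_i\log w(x)|\le2\beta/\langle x+e_i\rangle$. Hence $\|\rho\|\le C\beta\|wu/\langle x\rangle\|$. Hardy's inequality applied to $wu$ gives
$$\|wu/\langle x\rangle\|\le C\|w\nabla u\|+C\beta\|wu/\langle x\rangle\|.$$
We now fix $\beta=\beta(d,\lambda)\in(0,\frac14]$ so small that, for all $\ell\ge1$ and $u\in\ell^2$,
$$\|wu/\langle x\rangle\|\lesssim\|w\nabla u\|,\qquad\|\rho\|\le\tfrac\lambda4\|w\nabla u\|. \tag{4}$$

**Lemma 1.** *The following hold for every $\phi$.*

(i) *If $\ell\ge 1$, $\mu\ge\ell^{-2}$, $g\in\ell^2$ and $u=(\mu+L)^{-1}\nabla^*g$, then*
$$\ell^{\beta-1}\|u\|+\|w_\ell\nabla u\|\lesssim\|w_\ell g\|.$$

(ii) *If $\mu>0$ and a weight $W$ satisfies $|\nabla\log W|\le c\min(1,\sqrt\mu)$, then $\|W(\mu+L)^{-1}W^{-1}\|\le2/\mu$.*

*Proof.* (i) Put $w=w_\ell$. The left side of (3) equals $(w\nabla u+\rho,wg)$. So (4) gives
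$$\sqrt\mu\,\|wu\|+\|w\nabla u\|+\|wu/\langle x\rangle\|\lesssim\|wg\|.$$
It remains to note that $(\sqrt\mu+\langle x\rangle^{-1})\,w\ge\min(\langle x\rangle,\ell)^{\beta-1}\ge\ell^{\beta-1}$.

(ii) Use (3) with the weight $W$. For $c$ small, $\|\rho\|^2\le2\lambda\mu\|Wu\|^2$. The right side of (3) is then at least
$$\mu\|Wu\|^2-\|\rho\|^2/(4\lambda)\ge\tfrac\mu2\|Wu\|^2.$$
The left side is at most $\|Wu\|\,\|W(\mu+L)u\|$. ∎

## 3. A covariance inequality

Call a function $F(\phi)$ *regular* if $F$ and all $\partial_xF$ are bounded and continuous in the product topology, and $\sum_x\sup|\partial_xF|<\infty$. For such $F$, define the vector field $DF=(D_yF)_{y\in\mathbb Z^d}$ by
$$D_yF=\sum_xh(y-x)\,\partial_xF .$$
Then $\nabla^*DF=\partial F$. Since $d\ge3$, we have $h\in\ell^2$ and $\|DF\|\le\|h\|\sum_x|\partial_xF|$.

**Lemma 2.** *For real regular $F,F'$ and $w=w_\ell$,*
$$|\operatorname{Cov}(F,F')|^2\lesssim\mathbb E\|wDF\|^2\ \mathbb E\|w^{-1}DF'\|^2 .$$
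*In particular, taking $\ell=1$, we have $\operatorname{Var}F\lesssim\mathbb E\|DF\|^2$.*

*Proof.* First let $F,F'$ depend on finitely many sites, and work under $\mathbb P_{N,m}$. By mollification we may assume that $V$ is smooth.

Identify the torus with a cube centred at $0$. Choose a cutoff $0\le\zeta\le1$ that equals $1$ on $|x|\le N/8$, vanishes on $|x|\ge N/4$, and satisfies $|\nabla\zeta|\lesssim1/N$. Take $N$ so large that $\zeta=1$ on a neighbourhood of the supports of $\partial F$, $\partial F'$ and $\nabla w$.

Let $u$ be given by the Helffer–Sjöstrand formula, where now $H''=m^2+\nabla^*V''\nabla$. With norms on the torus, put
$$\mathcal E^2=m^2\|wu\|^2+\|w\nabla u\|^2 .$$
Regard $\tilde u=\zeta u$ as a function on $\mathbb Z^d$. For $N\ge C/m$ we have $\|w\nabla\tilde u\|\le2\mathcal E$. The functions $u$ and $\tilde u$ have the same remainder $\rho$ in (2), so (4) gives $\|\rho\|\le\frac\lambda2\mathcal E$.

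Test the equation for $u$ with $w^2u$. The contribution of $\mathcal A$ is nonnegative, because $w$ is deterministic. Using (3) with $V''$ in place of $a$, we obtain
$$\tfrac\lambda2\,\mathbb E\,\mathcal E^2\le\mathbb E(w^2u,\partial F)=\mathbb E(\nabla(w^2\tilde u),DF)\le3\,\mathbb E\big[\mathcal E\,\|wDF\|\big].$$
Thus $\mathbb E\,\mathcal E^2\lesssim\mathbb E\|wDF\|^2$. On the other hand,
$$|\operatorname{Cov}(F,F')|=|\mathbb E(\nabla\tilde u,DF')|\le2\,\mathbb E\big[\mathcal E\,\|w^{-1}DF'\|\big].$$
Cauchy–Schwarz gives the inequality under $\mathbb P_{N,m}$. It involves only bounded continuous functions of finitely many sites, so it passes to $\mathbb P$.

For general regular $F,F'$, apply this to $F(\phi1_{\{|x|\le k\}})$ and $F'(\phi1_{\{|x|\le k\}})$. Then let $k\to\infty$, using dominated convergence. ∎

Every function to which we apply Lemma 2 is regular. Indeed, $0\le L\le4d$, so
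$$(\mu+L)^{-1}=\sum_{k\ge0}(4d+\mu)^{-k-1}(4d-L)^k.$$
The $k$-th term has range $O(k)$. Its entries depend on $O(k^d)$ sites, and they and their derivatives are exponentially small in $k$. This also shows that the resolvent acts on bounded functions.

We read formulas involving $D_0$ one component at a time. With $b(x)=D_0a(x)=h(-x)\tilde a'(\phi(x))$, we have
$$D_0(\mu+L)^{-1}=-(\mu+L)^{-1}\nabla^*b\,\nabla(\mu+L)^{-1}. \tag{5}$$
Since $2\beta<d-2$,
$$\sum_xw_\ell(x)^2\sup_\phi|b(x)|^2\lesssim M^2. \tag{6}$$
Finally, the definition of $D$ gives
$$D_y(F\circ\tau_y)=(D_0F)\circ\tau_y . \tag{7}$$

## 4. Plane waves, and proof of (a)

For $\mu>0$ and $\xi\in\mathbb R^d$, let $u=\mu(\mu+L)^{-1}e^{i\xi\cdot x}$ and $U=U_{\mu,\xi}=u(0)$. Then $u(x)=e^{i\xi\cdot x}\,U\circ\tau_x$.

**Lemma 3.** *For all $\xi$, we have $\|U\|_2\le1$. For $\xi\in[-\pi,\pi]^d$,*
$$\Big\|U-\frac{\mu}{\mu+\xi\cdot\bar a\xi}\Big\|_2\lesssim\kappa,\qquad\text{where }\kappa=M\mu^{\beta/2}.$$

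*Proof.* In this proof, $(\cdot,\cdot)$ is the inner product of $L^2(\mathbb P)$, linear in the second argument. Inside it, $a$ means $a(0)$. Put
$$v_j=e^{i\xi_j}-1,\qquad S_j\psi=v_j\,\psi\circ\tau_{e_j},\qquad\nabla^\xi=\nabla^0+S.$$
Then $\nabla u(0)=\nabla^\xi U$, and the equation for $u$ becomes
$$\mu(\psi,U)+(\nabla^\xi\psi,a\nabla^\xi U)=\mu(\psi,1)\qquad\text{for all }\psi\in L^2(\mathbb P). \tag{8}$$
Taking $\psi=U$ gives $\|U\|_2\le1$ and $\|\nabla^\xi U\|_2\lesssim\sqrt\mu$. We may therefore assume $\kappa\le1$, and hence $\mu\le1$.

Let $\chi$ be the value at $0$ of the corrector $-(\mu+L)^{-1}\nabla^*(av)$. It satisfies
$$\mu(\chi,\psi)+(v+\nabla^0\chi,a\nabla^0\psi)=0\qquad\text{for all }\psi\in L^2(\mathbb P). \tag{9}$$
Thus $\mathbb E\chi=0$, and
$$q_\mu:=(v+\nabla^0\chi,av)=\min_\psi\big\{\mu\|\psi\|_2^2+(v+\nabla^0\psi,a(v+\nabla^0\psi))\big\}.$$
It follows that $\lambda|v|^2\le q_\mu\le|v|^2$ and $\|v+\nabla^0\chi\|_2\lesssim|v|$. Moreover, $dq_\mu/d\mu=\|\chi\|_2^2$, and $q_\mu\downarrow v^*\bar av$ as $\mu\downarrow0$.

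*Fluctuations.* By (5), $D_0u=-(\mu+L)^{-1}\nabla^*(b\nabla u)$. Apply in turn Lemma 2 with (7), Lemma 1(i) with $\ell=\mu^{-1/2}$, and (6):
$$\operatorname{Var}U\lesssim\mathbb E\|D_0u\|^2\lesssim\mu^{\beta-1}\,\mathbb E\|w_\ell b\nabla u\|^2\lesssim M^2\mu^{\beta-1}\|\nabla^\xi U\|_2^2\lesssim\kappa^2 .$$
The same argument applies to the corrector, with $v+\nabla^0\chi$ in place of $\nabla^\xi U$. It gives $\|\chi\|_2^2\lesssim M^2\mu^{\beta-1}|v|^2$. Integrating in $\mu$,
$$|q_\mu-v^*\bar av|\lesssim\kappa^2|v|^2. \tag{10}$$

*The mean.* Write $U=\mathbb EU+U'$, so that $\nabla^\xi U=v\,\mathbb EU+\nabla^0U'+SU'$. Take $\psi=1+\chi$ in (8), and subtract (9) with $\psi=U'$. This gives
$$\mu=(\mu+q_\mu)\,\mathbb EU+(v+\nabla^0\chi,aSU')+(S\chi,a\nabla^\xi U).$$
Since $\|S\psi\|_2=|v|\,\|\psi\|_2$, each of the last two terms is $O(\kappa|v|^2)$. Hence $|\mathbb EU-\mu/(\mu+q_\mu)|\lesssim\kappa$.

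On $[-\pi,\pi]^d$ we have $|v|\asymp|\xi|$ and $|v-i\xi|\lesssim|\xi|^2$. So (10) gives
$$\Big|\frac\mu{\mu+q_\mu}-\frac\mu{\mu+\xi\cdot\bar a\xi}\Big|\lesssim\frac{\mu(\kappa^2|\xi|^2+|\xi|^3)}{(\mu+|\xi|^2)^2}\lesssim\kappa^2+\sqrt\mu\lesssim\kappa .\qquad∎$$

**Proof of (a).** Write $f(x)=\int\hat f(k)e^{ik\cdot x}dk$ and put $\mu=\varepsilon^2\eta$. Then
$$u_\varepsilon(x/\varepsilon)-\bar u(x)=\frac1\eta\int\hat f(k)e^{ik\cdot x}\Big(U_{\mu,\varepsilon k}\circ\tau_{x/\varepsilon}-\frac{\mu}{\mu+\varepsilon^2k\cdot\bar ak}\Big)dk .$$
By Lemma 3, the bracket has $L^2(\mathbb P)$ norm $\lesssim M\mu^{\beta/2}+\varepsilon|k|$. The second term covers the case $\varepsilon k\notin[-\pi,\pi]^d$, where the norm is at most $2$. Since $\hat f$ decays rapidly, Minkowski's inequality proves (a) for every $\alpha\le2\beta$. ∎

## 5. The estimate at one scale

Call a uniformly bounded random operator $A$ *stationary* if $A(x+z,y+z)=A(x,y)\circ\tau_z$. Its entries may be row or column vectors. Define
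$$[A]^2=\mathbb E\sum_x|A(x,0)|^2=\mathbb E\sum_y|A(0,y)|^2 .$$
The two sums agree by stationarity. Using first one and then the other, we see that for stationary $B$ and $B'$,
$$[BAB']\le\sup_\phi\|B\|\cdot[A]\cdot\sup_\phi\|B'\|.$$
Summing over rows or columns and using (6), we also get the Hilbert–Schmidt bounds
$$\mathbb E\|w_\ell\, bA\|_{\rm HS}^2\lesssim M^2[A]^2,\qquad\mathbb E\|Ab\,w_\ell\|_{\rm HS}^2\lesssim M^2[A]^2. \tag{11}$$

**Lemma 4.** *If $g$ is continuous and $|g(s)|\le(1+\ell^2s)^{-d}$ for $s\ge0$, then*
$$[g(L)]+[\ell\nabla g(L)]\lesssim\ell^{-d/2}.$$

*Proof.* For $s>0$, let $\Pi=1_{[0,s]}(L)$ and $\Pi_0=1_{[0,4s/\lambda]}(\nabla^*\nabla)$. By Plancherel, $[\Pi_0]^2\lesssim s^{d/2}$. If $u$ is in the range of $\Pi$, then
$$\frac{4s}\lambda\|u-\Pi_0u\|^2\le\|\nabla u\|^2\le\frac s\lambda\|u\|^2,$$
so $\|u\|\le2\|\Pi_0u\|$. Taking $u=\Pi\delta_0$ gives $[\Pi]\le2[\Pi_0\Pi]\le2[\Pi_0]$.

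Thus the averaged spectral measure $\nu$ of $L$ at $\delta_0$ satisfies $\nu([0,s])=[\Pi]^2\lesssim s^{d/2}$. Consequently
$$[g(L)]^2+[\ell\nabla g(L)]^2\lesssim\int(1+\ell^2s)^{1-2d}\,d\nu(s)\lesssim\ell^{-d}.\qquad∎$$

Fix $\eta>0$ and let $p(s)=\prod_{j=1}^{2d}(j+s)^{-1}$. For $\ell>0$, set
$$R=p(\ell^2(\eta+L))=R_1\cdots R_{2d},\qquad R_j=\ell^{-2}(\mu_j+L)^{-1},\qquad\mu_j=\eta+j\ell^{-2}.$$
The averaged kernel of $R^2$ and its homogenized counterpart are
$$k_\ell(x)=\mathbb E\big[R^2(x,0)\big],\qquad\bar k_\ell(x)=\int_{\mathbb R^d}e^{i\xi\cdot x}\,\bar\sigma(\xi)^2\frac{d\xi}{(2\pi)^d},$$
where $\bar\sigma(\xi)=p(\ell^2(\eta+\xi\cdot\bar a\xi))$.

**Proposition 5.** *For $\ell\ge1$, $n=0,1,2$ and $x\in\mathbb Z^d$,*
$$|\nabla^n(k_\ell-\bar k_\ell)(x)|\lesssim M^2\ell^{-d-n}/w_\ell(x).$$

*Proof.* Put $w=w_\ell$, and let $X,Y\in\{I,\ell\nabla_1,\dots,\ell\nabla_d\}$. Since $\nabla_ju(x)=-\nabla_j^*u(x+e_j)$, it suffices to prove
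$$|XY^*(k_\ell-\bar k_\ell)(x)|\lesssim M^2\ell^{-d}/w(x).$$
Averages of stationary operators are convolutions, so they commute with $X$ and $Y^*$. Hence
$$XY^*k_\ell(x)=\big(X(\mathbb ER)^2Y^*\big)(x,0)+\sum_z\operatorname{Cov}\big((XR)(x,z),(YR)(0,z)\big). \tag{12}$$

*Step 1: the first term of (12).* Let $\sigma,\hat X,\hat Y$ be the Fourier multipliers of $\mathbb ER,X,Y$, and let $\mathbb T=[-\pi,\pi]^d$.

The multiplier of $\mathbb ER_j$ is $(\ell^2\mu_j)^{-1}\mathbb EU_{\mu_j,\xi}$. By Lemma 3, it differs on $\mathbb T$ from $(j+\ell^2(\eta+\xi\cdot\bar a\xi))^{-1}$ by at most
$$CM(\ell^2\mu_j)^{-1}\mu_j^{\beta/2}\le CM\ell^{-\beta}.$$
The partial fraction expansion $p(s)=\sum_jc_j/(j+s)$ now gives
$$\sup_{\mathbb T}|\sigma-\bar\sigma|\lesssim M\ell^{-\beta}.$$

Since $R\ge0$, we have $\sigma\ge0$. By Lemma 4,
$$\int_{\mathbb T}|\hat X|^2\sigma\,\frac{d\xi}{(2\pi)^d}=\mathbb E\big[(XRX^*)(0,0)\big]=[XR^{1/2}]^2\lesssim\ell^{-d},$$
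and likewise for $Y$. Also $|\hat X|,|\hat Y|\le1+\ell|\xi|$ and $\bar\sigma\lesssim(1+\ell|\xi|)^{-4d}$. So the first term of (12) differs from $XY^*\bar k_\ell(x)$ by at most
$$\sup_{\mathbb T}|\sigma-\bar\sigma|\int_{\mathbb T}|\hat X\hat Y|(\sigma+\bar\sigma)\,d\xi+\int_{\mathbb R^d\setminus\mathbb T}|\hat X\hat Y|\,\bar\sigma^2\,d\xi\ \lesssim\ M\ell^{-d-\beta}.$$
This suffices, because $w\le\ell^\beta$.

*Step 2: the derivative of $R$.* We claim that
$$\mathbb E\|w\,D_0(XR)\|_{\rm HS}^2\lesssim M^2\ell^{-d}. \tag{13}$$
Put $B_j=\ell R_j\nabla^*$. We have $\|R_j\|\le1$, and ellipticity gives $\|B_j\|+\|XR_j\|\lesssim1$. Lemma 1(i) says that
$$\|B_jw^{-1}\|\lesssim\ell^{-\beta},\qquad\|w\,\ell\nabla B_j\,w^{-1}\|\lesssim1. \tag{14}$$
By (5), $D_0R_j=-B_jbB_j^*$. Therefore
$$D_0(XR)=-\sum_{j=1}^{2d}P_j\,b\,Q_j,\qquad P_j=XR_1\cdots R_{j-1}B_j,\qquad Q_j=B_j^*R_{j+1}\cdots R_{2d}.$$

Suppose $j\le d$. Lemma 4 gives $[Q_j]\lesssim\ell^{-d/2}$. We also have $\|wP_jw^{-1}\|\lesssim1$. If $j=1$ and $X\ne I$, this is the second bound in (14). Otherwise it follows from $w\le\ell^\beta$, $\|XR_1\cdots R_{j-1}\|\lesssim1$ and the first bound in (14). So by (11),
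$$\mathbb E\|wP_jbQ_j\|_{\rm HS}^2\lesssim\mathbb E\|wbQ_j\|_{\rm HS}^2\lesssim M^2\ell^{-d}.$$

Suppose $j>d$. Lemma 4 gives $[P_j]\lesssim\ell^{-d/2}$. We have $w\le\ell^\beta$, and $\|w^{-1}Q_j\|\lesssim\ell^{-\beta}$ by the adjoint of the first bound in (14). So by (11),
$$\mathbb E\|wP_jbQ_j\|_{\rm HS}^2\lesssim\mathbb E\|P_jbw\|_{\rm HS}^2\lesssim M^2\ell^{-d}.$$
This proves (13).

*Step 3: the covariance term of (12).* By (7) and (13), for every $x$,
$$\sum_{y,z}w(x-y)^2\,\mathbb E|D_y(XR)(x,z)|^2=\mathbb E\|w\,D_0(XR)\|^2_{\rm HS}\lesssim M^2\ell^{-d},$$
and likewise for $Y$. The weight $w$ is even and satisfies $w(x)\le w(y)w(x-y)$. By Lemma 2 and Cauchy–Schwarz in $z$, the sum in (12) is therefore bounded in absolute value by a constant times
$$\Big(\sum_{y,z}w(y)^2\,\mathbb E|D_y(YR)(0,z)|^2\Big)^{1/2}\Big(\sum_{y,z}\frac{w(x-y)^2}{w(x)^2}\,\mathbb E|D_y(XR)(x,z)|^2\Big)^{1/2}\lesssim\frac{M^2\ell^{-d}}{w(x)}.\qquad∎$$

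## 6. Proof of (b)

Put $r=|x|$ and $\Delta=|\nabla^n(G_\eta-\bar G_\eta)(x)|$.

For $u=(\eta+L)^{-1}\delta_0$, Hardy's inequality and its translates give $\lambda\|\nabla u\|^2\le u(0)\le\sup|u|\lesssim\|\nabla u\|$. Hence $|G_\eta|\lesssim1$. Together with (1), this settles the case $r<4$. From now on assume $r\ge4$.

By scaling, $s^{-1}=c_0\int_0^\infty p(\ell^2s)^2\,\ell\,d\ell$ for all $s>0$, with $c_0=c_0(d)$. Thus, away from the origin,
$$G_\eta-\bar G_\eta=c_0\int_0^\infty(k_\ell-\bar k_\ell)\,\ell\,d\ell .$$
Split the integral at $\ell_0=r^{1-\delta}$, where $\delta=\beta/(2d+2)$.

*Small scales.* Apply Lemma 1(ii) to each factor of $R^2$, with $W=e^{\theta\min(|\cdot|,|y|)}$ and $\theta=c\min(1,\ell^{-1})$. This gives
$$|k_\ell(y)|\lesssim e^{-c|y|/\max(1,\ell)}.$$
Shifting the contour by $iy/(2\ell|y|)$ in the definition of $\bar k_\ell$ gives
$$|\bar k_\ell(y)|\lesssim\ell^{-d}e^{-|y|/(2\ell)}\lesssim|y|^{-d}e^{-|y|/(4\ell)}.$$
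The points $y$ entering $\Delta$ satisfy $|y|\ge r/2$. So the scales $\ell\le\ell_0$ contribute at most $Cr^2e^{-cr^\delta}$.

*Large scales.* For $\ell\ge\ell_0$ we have $w_\ell(x)\ge\ell_0^\beta$. By Proposition 5, these scales contribute at most
$$CM^2\ell_0^{-\beta}\int_{\ell_0}^\infty\ell^{1-d-n}\,d\ell\lesssim M^2\ell_0^{-(d-2+n+\beta)}.$$
By the choice of $\delta$, the two contributions together give
$$\Delta\lesssim M^2r^{-(d-2+n+\beta/2)}. \tag{15}$$

*The exponential factor.* If $\sqrt\eta\,r\le1$, then (15) already proves (b). Otherwise $\eta^{-1}\le r^2$. Since $\eta\le1$, Lemma 1(ii) gives $|G_\eta(y)|\le2\eta^{-1}e^{-c\sqrt\eta|y|}$. Together with (1), this yields
$$\Delta\lesssim r^2e^{-c\sqrt\eta\,r}. \tag{16}$$
Let $t=\beta/(4d+12)$. Multiply (15) raised to the power $1-t$ by (16) raised to the power $t$:
$$\Delta\lesssim M^2r^{-(d-2+n+\beta/4)}e^{-ct\sqrt\eta\,r}.$$
This is (b), with $\alpha=\beta/4$ and $\gamma=ct$. ∎

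**Remark.** Beyond stationarity, symmetry and ellipticity, we used only that $a(x)$ is a local $C^1_b$ function of $\phi$, which gives (6). The proof therefore applies unchanged to $a(x)=\tilde a(\phi(x),\nabla\phi(x))$. For $d\ge3$, this also recovers the second-difference estimate of [CD, Theorem 1.2], with a constant quadratic rather than linear in $M$.
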